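# Random limits along mean flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the limit, on the diffusive time scale, of planar convection-diffusion equations with locally stationary random coefficients and a convection term of order $\varepsilon^{-1}$, in an annulus filled by closed orbits of the mean flow. The fluid field may be compressible, and the Jacobian of the mean flow need not be bounded. The limit is a one-dimensional diffusion across the orbits, in a potential with Gaussian independent increments. We give a criterion for this potential to be nondegenerate. It shows that an arbitrarily small isotropic perturbation of a rigid rotation, with finite range of dependence, can prevent the existence of any deterministic homogenized equation.

## 1. Introduction

We are concerned with the behaviour, as $\varepsilon\to0$, of

$$
\partial_tu^\varepsilon=\frac1\varepsilon\,\mathbf b\Big(x,\frac x\varepsilon,\omega\Big)\cdot\nabla u^\varepsilon+\nabla\cdot\Big(\mathbf D\Big(x,\frac x\varepsilon,\omega\Big)\nabla u^\varepsilon\Big),\qquad x\in\Omega\subset\mathbb R^2, \tag{1.1}
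$$

where $\omega$ is a random medium.

Holding, Hutridurga and Rauch [12] homogenized equations of this form in coordinates carried by the mean flow. They assume a periodic microstructure, an incompressible field and a mean flow with bounded Jacobian, and they leave the removal of each hypothesis open. We remove all three for planar flows with closed orbits, and find that the answer changes in kind: the limit exists, but it is random.

Earlier results on parts of this problem give deterministic limits. Without microstructure, averaging along closed orbits goes back to Freidlin and Wentzell [11]; see also Blanc, Bostan and Boyer [4]. Rhodes [15] treats locally stationary operators in divergence form, with no large mean flow. For stationary media with a nonzero mean velocity, there are annealed central limit theorems for diffusions [16, 18] and quenched ones for walks [3, 14].

In these last theorems the particle keeps entering new parts of the medium. On a closed orbit it crosses the same region $\varepsilon^{-1}$ times, and small errors made on each turn are repeated. Our main results, Theorems 7 and 10, can be summarized as follows.

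**Theorem.** *Let the medium be a local function of a Poisson process, with uniformly ballistic frozen diffusions. Suppose that the orbits of the mean flow are the closed curves $\{H=h\}$. Then $u^\varepsilon$ converges in law, weakly in time, to $u_0(t,H(x))$, where*

$$
\partial_tu_0=\frac{\bar a}{2\bar\tau}\,e^{-V}\partial_h\big(e^{V}\partial_hu_0\big),\qquad dV=\frac2{\bar a}\Big(\bar m\,dh+\sqrt{\bar q}\,dB_h\Big). \tag{1.2}
$$

*Here $B$ is a Brownian motion indexed by the orbits, and $\bar\tau,\bar a,\bar m,\bar q$ are orbit averages of deterministic local coefficients. One has $\bar q>0$ whenever the medium can push across the orbit throughout arbitrarily large microscopic regions.*

The operator in (1.2) is of the type introduced by Brox [6], the continuous counterpart of Sinai's walk [19]. Seignourel [17] derived it from one-dimensional walks whose disorder tends to zero. Bolthausen and Goldsheid [5] found Sinai's behaviour on strips of fixed width. Here the disorder has fixed strength, and the medium is large in both directions. To our knowledge, the limit (1.2) is new in this setting.

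The proof has two parts. We first estimate the motion over less than one turn. This part adapts several known ideas:

- regeneration [18, 20];
- revealing the medium level by level, and controlling the resulting martingale by encounters of two particles, as in [2, 13];
- identifying a white noise through approximate additivity, as in [1].

The second part deals with the returns. We construct an approximately harmonic function on the whole annulus. The quadratic terms in its expansion have exactly the size that could change the limit, and the main point is to prove that they cancel.

**Outline of the paper:**

- Section 2 gives the model and a formal computation.
- Section 3 defines the local coefficients and proves the estimates along part of an orbit.
- Section 4 states and proves the convergence theorem.
- Section 5 proves the criterion for $\bar q>0$ and gives a counterexample to deterministic homogenization.
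- Section 6 contains concluding remarks. The Appendix proves some basic facts about a single step.

## 2. Random media along closed flows

### 2.1. Mathematical model

Throughout, $\varepsilon=1/N$ with $N\in\mathbb N$. Let $\Omega'\subset\mathbb R^2$ be a closed annulus and let $(\theta,H):\Omega'\to(\mathbb R/\mathbb Z)\times[-1,2]$ be a smooth diffeomorphism. We solve (1.1) in $\Omega=\{0<H<1\}$ with zero boundary values. The initial datum $u^{in}\in C(\overline\Omega)$ vanishes on $\partial\Omega$.

The medium $\omega$ is a homogeneous Poisson process on $\mathbb R^2$ with i.i.d. marks. Its law is $\mathbb P$. The word *quenched* refers to a fixed $\omega$, and *annealed* to an average over $\omega$.

**Assumption 1.** We have $\mathbf b(x,y,\omega)=\mathbf b(x,0,\omega-y)$, and this depends only on the points of $\omega$ within distance $1$ of $y$. The same holds for the symmetric matrix $\mathbf D$. Uniformly in $\omega$, the matrix $\mathbf D$ is elliptic, and $\mathbf b$, $\mathbf D$ and each of their derivatives in $(x,y)$ are bounded.

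For $x\in\Omega'$, the *frozen diffusion* $Y$ starts at $0$ and has generator

$$
\mathbf b(x,y,\omega)\cdot\nabla_y+\nabla_y\cdot\big(\mathbf D(x,y,\omega)\nabla_y\big).
$$

**Assumption 2.** There is $t_0$ such that $\nabla\theta(x)\cdot E^{x,\omega}[Y_{t_0}]\ge1$ for all $x$ and $\omega$.

This holds, for example, if $(\mathbf b+\nabla_y\cdot\mathbf D)\cdot\nabla\theta\ge c>0$. By Lemma 2 below, the *mean field* $\bar{\mathbf b}(x)=\lim_{t\to\infty}Y_t/t$ exists and is deterministic. For compressible fields it need not equal $\mathbb E\mathbf b$.

**Assumption 3.** $\bar{\mathbf b}\cdot\nabla H=0$ in $\Omega'$.

The period of the orbit $\{H=h\}$ may vary with $h$, in which case the Jacobian of the mean flow is unbounded.

### 2.2. A formal computation

In dimension $d$, the fluctuating part of $\varepsilon^{-1}\mathbf b(x,x/\varepsilon)$ acts on smooth functions like $\varepsilon^{d/2-1}$ times a white noise. For $d=2$ it is therefore of order one. Fast transport along an unbounded orbit averages it to zero. Averaging over closed orbits leaves a white noise in $h$, which is the random part of $V'$.

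This suggests (1.2), but it determines neither the coefficients nor the meaning of the product $V'\partial_hu_0$.

## 3. Estimates along part of an orbit

### 3.1. Levels and conventions

Let $X$ be the diffusion associated with (1.1). We use the time $t/\varepsilon^2$ and the coordinates $w=(s,z)=N(\theta,H)(X)$, with $s$ lifted to $\mathbb R$.

*Level $n$* is the curve $s=n$, so that one turn has $N$ levels. A *step* is the piece of path between the first visits to two consecutive levels. At the first visit to level $n$, let $Z_n$ be the $z$-coordinate, let $x_n\in\Omega'$ be the position, and let $\omega_n$ be the medium seen from the particle. Put $e_n=Z_{n+1}-Z_n$.

The same notation applies to the frozen diffusion, with $(s,z)=(\nabla\theta(x)\cdot y,\nabla H(x)\cdot y)$. Fix an integer $K$ such that the coefficients at $w$ depend only on points within distance $K$ of $w$. Set

$$
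\ell=\lceil\log^2N\rceil,\qquad\lambda=\ell^3,\qquad L=\lceil N^\delta\rceil,\qquad T=N/L,
$$

where $\delta>0$ is a sufficiently small constant. We use the following notation.

- A quantity is *negligible* if it is $O(N^{-D})$ for every $D$.
- $A\lesssim B$ means $|A|\le\ell^CB$.
- $A\prec B$ means that, for every $\eta>0$, the bound $|A|\le N^\eta B$ holds at all levels and positions, outside a set of media of negligible probability. This notation is borrowed from [9].

Starting points lie in $-\frac34N\le z\le\frac74N$. From here until Subsection 4.6, the letter $t$ counts levels.

**Lemma 1.** *The following hold uniformly in $\omega$, for the frozen diffusion and, when $N$ is large, for $X$.*

*(i) The duration or the diameter of a step exceeds $u$ with probability at most $Ce^{-cu}$. For $X$ we require $u\le\ell$.*

*(ii) For each $C_1$, the events $e_n>C_1$ and $e_n<0$ have probability at least $c(C_1)>0$. The law $p_n(z,\cdot)$ of $Z_{n+1}$ given $Z_n=z$ is Lipschitz in $z$ in total variation. For $|z-z'|\le\ell$,*
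$$p_n(z',\cdot)\ge e^{-C(1+|z-z'|)}p_n(z,\cdot).$$

*(iii) Let $\ell\le R\le N^c$. Start at $x$, placed at $w=0$, and let $\omega$ be the medium seen from there. Let $F^\varepsilon(x,\omega)$ be the quenched mean either of the duration of one of the first $R$ steps, or of a smooth function of the positions at up to four levels in $[0,R]$. This function and its derivatives are assumed bounded by powers of $R$ for $|w|\le CR^2$. Then, with the truncation described below,*
$$F^\varepsilon=F^0+\varepsilon F^1+O(\varepsilon^2R^C).$$
*Here $F^0$ is the frozen value, up to $O(R^Ce^{-cR})$. The functions $F^0,F^1$ are independent of $N$ and depend only on points within distance $CR^2$. Their derivatives in $x$, and under translations of $\omega$, are bounded by powers of $R$.*

The proof is in the Appendix.

We *truncate* a step when its duration or diameter reaches $\ell$, and in that case set $Z_{n+1}=Z_n$. In every medium, this changes $N^3$ steps only with negligible probability.

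All conditional expectations will concern a stretch of levels $n_0\le n\le n_0+N-T$, which is less than one turn. Let $\mathcal G_n$ be generated by the points with $n_0-\ell^2\le s\le n+K$. Let $\mathcal F_n$ be generated by $\mathcal G_n$ and by the paths under consideration, up to level $n$. Then $p_n$ is $\mathcal G_{n+1}$-measurable. Given $\mathcal F_n$, the points not yet revealed are still Poisson.

Three elementary facts will be used without comment.

1. An event of negligible annealed probability has negligible quenched probability, outside a negligible set of media.
2. Estimates for a fixed starting point hold for all starting points simultaneously, by Lemma 1(ii) and a net of polynomial size.
3. For variables bounded by a power of $N$, bounds of the form $\prec$ pass to expectations and conditional expectations.

### 3.2. Loss of memory

Consider the frozen diffusion. Let $\mathbf P_\zeta$ be its annealed law when the points in $\{s\le K\}$ form an arbitrary prescribed configuration $\zeta$.

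**Lemma 2.** *Let $n\le n'$. Consider the restriction of $\omega_k$ to $\{s\ge-n/2\}$, together with all the steps from level $k$ on. Its law under $\mathbf P_\zeta$ with $k=n$, and its law under $\mathbf P_{\zeta'}$ with $k=n'$, differ in total variation by at most $Ce^{-cn}$, uniformly in $x,\zeta,\zeta'$.*

*Proof.* Conditioning at level $n'-n$ reduces the claim to $n=n'$. We couple two copies by repeated attempts. Fix a large integer $K'$.

Starting from level $j$, run the copies independently to level $j'=j+K+K'+1$. With conditional probability at least $c(K')$, neither copy then has a revealed point within distance $K'$. Indeed, it suffices that a fixed box of unrevealed medium is empty and that the particle arrives near its axis. If this does not happen, begin a new attempt.

If it does happen, give both copies the same unrevealed points, relative to their positions, and the same driving Brownian motion. They move in parallel until they come within distance $K$ of the part of $\{s\le j'+K\}$ outside the empty ball. By Lemma 1(i), this first occurs during step $j'+k$ with probability at most

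$$
C\min\big(e^{-ck},\,(k+1)e^{-cK'/(k+1)}\big).
$$

For large $K'$ these bounds have sum at most $1/2$. If the event occurs, finish the step and begin a new attempt.

Each attempt thus succeeds forever with probability bounded below, and the lengths of failed attempts have uniform exponential tails. The level at which the successful attempt takes place therefore has an exponential tail. Beyond it, the media and the steps agree. ∎

The lemma remains true with $K+1$ in place of $K$. It gives a limit law $\mathbf P_*^x$ for the medium seen from the particle and the subsequent steps. Under this law the steps are stationary and exponentially mixing.

The ergodic theorem now gives the existence of $\bar{\mathbf b}$, and Assumption 3 says that $\mathbf E_*^xe_0=0$. Hence

$$
|\mathbf E_\zeta e_k|\le Ce^{-ck}. \tag{3.1}
$$

Define

$$
\tau(x)=\mathbf E_*^x[\text{duration of a step}]=\frac1{\bar{\mathbf b}\cdot\nabla\theta},\qquad a(x)=\mathbf E_*^xe_0^2+2\sum_{k\ge1}\mathbf E_*^xe_0e_k.
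$$

Let $F^1_j$ be the coefficient in Lemma 1(iii) for the mean of $e_j$, with $R=j+1$. We shall see that

$$
m(x)=\lim_{j\to\infty}m_j(x),\qquad m_j(x)=\mathbf E_*^xF_j^1(x,\omega),
$$

exists. It measures the drift caused by the slow variation of the coefficients and by the curvature of the coordinates.

### 3.3. The corrected coordinate

We return to $X$. Write $E$ for the annealed expectation, and set

$$
M_n=E[Z_{n+\lambda}\mid\mathcal F_n],\qquad d_n=M_{n+1}-M_n.
$$

Thus $M_n=M_n(Z_n)$, where the function $M_n(z)$ is $\mathcal G_n$-measurable and depends only on points within distance $\ell^C$ of $(n,z)$.

**Lemma 3.** *The limit $m$ exists, and $a\ge c>0$. Each $\phi\in\{a,m,\tau\}$ satisfies $\phi(x)-\phi(x')\lesssim|x-x'|+\varepsilon$ for all large $N$, and so is continuous. Moreover, for every past:*

*(a) $|M_n-Z_n|\le C$;*

*(b) $E[d_n\mid\mathcal F_n]-\varepsilon m(x_n)\lesssim\varepsilon^2$;*

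*(c) $\sum_{j=n}^{n+k-1}E[d_j^2\mid\mathcal F_n]-k\,a(x_n)\lesssim1$ for $k\le\sqrt N$;*

*(d) $E[\text{duration of step }n+\lambda\mid\mathcal F_n]-\tau(x_n)\lesssim\varepsilon$.*

*Proof.* Within distance $\ell^C$ of the particle, the revealed region lies in the frozen half-plane $\{s\le K+1\}$. Given $\mathcal F_n$, the medium there is thus a mixture of those in Lemma 2. Lemmas 1(iii) and 2 give (d), and together with (3.1) they give (a).

For (b), take $\ell\le j\le2\ell$ and $n'=n+\lambda-j$. Then

$$
E[d_n\mid\mathcal F_n]=E[e_{n+\lambda}\mid\mathcal F_n]=E\big[(F_j^0+\varepsilon F_j^1)(x_{n'},\omega_{n'})\mid\mathcal F_n\big]+O(\ell^C\varepsilon^2).
$$

The term with $F_j^0$ is negligible, by (3.1) and conditioning on $\mathcal F_{n'}$. The term with $F_j^1$ is a smooth function of the position at level $n'$. By Lemma 1(iii) we may compute it with the diffusion frozen at $x_n$, at a cost $\lesssim\varepsilon$. It involves only points within distance $C\ell^2\ll\lambda$, so Lemma 2 gives

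$$
E[d_n\mid\mathcal F_n]-\varepsilon m_j(x_n)\lesssim\varepsilon^2.
$$

The first term does not depend on $j$. Hence $m_j-m_{j'}\lesssim\varepsilon$ for $j,j'\in[\ell,2\ell]$. This holds at every $x$, since we may add a constant to $\theta$. Applying it to $N,2N,4N,\dots$ shows that $m$ exists and that $m-m_\ell\lesssim\varepsilon$. This proves (b).

Up to errors $\lesssim\varepsilon$, the functions $a,m,\tau$ are given by frozen expectations involving at most $2\lambda$ levels. Lemma 1(iii) therefore gives the stated modulus of continuity.

For (c), note that $E[e_ie_j\mid\mathcal F_n]\lesssim\varepsilon$ when $j>i+\lambda$, by (b). When $n+\lambda\le i\le j\le i+\lambda$ and $i\le n+k$, condition at level $i-\lambda$ and use Lemmas 1(iii) and 2. This gives

$$
E[e_ie_j\mid\mathcal F_n]-\mathbf E_*^{x_n}e_0e_{j-i}\lesssim\varepsilon k.
$$

Only $O(\lambda^2)$ pairs remain. Summation yields

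$$
E[(Z_{n+k}-Z_n)^2\mid\mathcal F_n]-k\,a(x_n)\lesssim1+\varepsilon k^2.
$$

The same bounds show that $Z_{n+k}-Z_n$ and $(Z_{n+k}-Z_n)(Z_{n+k+\lambda}-Z_{n+k})$ have conditional means $\lesssim1$. By (a), we may therefore replace $Z$ with $M$. By (b), the cross terms $d_id_j$ contribute $\lesssim\varepsilon k^2$. This proves (c).

Finally, Lemma 1(ii) and (a) give $E[d_j^2\mid\mathcal F_j]\ge c$. By (c), $a\ge c$. ∎

By Azuma's inequality, the transverse displacement over $t\le2T$ levels is $\lesssim\sqrt t$, outside an event of negligible probability.

We call a field attached to $t$ levels *local* if, for every $\eta>0$, its value at $z$ depends only on points within transverse distance $N^\eta\sqrt t$ and within $O(t+\ell^2)$ levels, up to negligible errors. The fields built below from the kernels of $t$ steps are local.

### 3.4. Quenched estimates

Fix levels $n$ and $n'=n+t$, with $t\le2T$. Let $P=P_{n,n'}$ be the quenched transition kernel from $Z_n$ to $Z_{n'}$.

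Write $a(j,z)$ and $m(j,z)$ for the coefficients at the point with coordinates $(j,z)$. Let $\alpha(z)$ and $\mu(z)$ be the mollifications, at scale $\sqrt t$, of

$$
\sum_{n\le j<n'}a(j,z)\qquad\text{and}\qquad\varepsilon\sum_{n\le j<n'}m(j,z).
$$

Let $\gamma_\alpha$ be the centred Gaussian density of variance $\alpha$. Convolution kernels are cut off at distance $N^{3/4}$, which causes negligible errors. Define

$$
\bar Pf(z)=(\gamma_{\alpha(z)}*f)(z),\qquad Jf=f\circ M,\qquad\Delta=PJ-\mathbb E[PJ\mid\mathcal G_n].
$$

Here $M$ is taken at the appropriate level, and $\Delta$ is a random signed kernel. Define $\mathcal R$ by

$$
PJf=J(\bar Pf+\mu f')+\Delta f+\mathcal Rf. \tag{3.2}
$$

Finally, let

$$
g_{n,n'}(z)=E^\omega\Big[\sum_{n\le j<n'}\big(d_j-E[d_j\mid\mathcal F_j]\big)\ \Big|\ Z_n=z\Big].
$$

This field satisfies the exact identities

$$
\mathbb E[g_{n,n'}\mid\mathcal G_n]=0,\qquad g_{n,n''}=g_{n,n'}+P_{n,n'}g_{n',n''}. \tag{3.3}
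$$

**Proposition 4.** *With supremum norms, for every medium and every smooth $f$,*

$$
\mathcal Rf\lesssim\varepsilon^2t^{3/2}\|f'\|+t^{2/3}\|f''\|+t^{7/6}\|f'''\|. \tag{3.4}
$$

*For deterministic $f$,*

$$
\Delta f\prec t^{1/4}\|f'\|+t^{2/3}\|f''\|+t^{7/6}\|f'''\|. \tag{3.5}
$$

*Moreover, $g_{n,n'}\prec t^{1/4}$ and $\Delta\,\mathrm{id}-g_{n,n'}\prec N^{-1/2}$.*

*Proof.* Start at $(n,z)$. Put

$$
a_j=a(j,z),\qquad f_j=\gamma_{a_j+\dots+a_{n'-1}}*f,\qquad\chi_j=f_{j+1}(M_{j+1})-f_j(M_j).
$$

*Step 1: the predictable part.* Taylor's formula gives

$$
E[\chi_j\mid\mathcal F_j]=f_j'(M_j)E[d_j\mid\mathcal F_j]+\tfrac12f_j''(M_j)\big(E[d_j^2\mid\mathcal F_j]-a_j\big)+O(\ell^C\|f'''\|).
$$

By Lemma 3(b) and the displacement bound, the first terms sum to $\mu(z)f'(M_n)$, with error $\lesssim\varepsilon^2t^{3/2}\|f'\|+\sqrt t\|f''\|$.

For the second terms, use blocks of about $k=t^{1/3}$ levels. Freezing $f_j''(M_j)$ at the start of each block costs $\lesssim t\sqrt k\|f'''\|$. By Lemma 3(c), the conditional means of the block sums add up to $\lesssim(t/k)\|f''\|$. By Azuma's inequality, their fluctuations add up to $\lesssim\sqrt{tk}\|f''\|$.

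Thus $\sum_jE[\chi_j\mid\mathcal F_j]-\mu(z)f'(M_n)$ obeys the bound in (3.4), outside an event of negligible conditional probability given $\mathcal F_n$. Replacing $\sum a_j$ and $\mu(z)$ by $\alpha(M_n)$ and $\mu(M_n)$ stays within that bound. Taking conditional expectations proves (3.4).

*Step 2: encounters.* Take two independent particles in the same medium, and let $D_j=M_j-M_j'$. Its increments are at most $C\ell$. Their conditional means are $O(\varepsilon)$, and their conditional second moments are at least $c$, by Lemmas 1(ii) and 3(a).

Let $\rho$ be a large fixed power of $\ell$, and let $\phi(D)=(\rho^2+D^2)^{1/2}$. Convexity gives

$$
E[\phi(D_{j+1})-\phi(D_j)\mid\mathcal F_j]\ge c\rho^{-1}1_{|D_j|\le2\rho}-C\varepsilon.
$$

Apply Azuma's inequality to $D_j$ and to $\phi(D_j)$. The number of $j$ with $|D_j|\le2\rho$ is then $\lesssim\sqrt t$, outside an event of negligible probability. If $\pi_j$ is the quenched law of $Z_j$, it follows that

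$$
\sum_j\sum_I\pi_j(I)^2\prec\sqrt t, \tag{3.6}
$$

where $I$ ranges over a partition into intervals of length $\rho$.

*Step 3: the martingale part.* Let $h_j(z')=E^\omega[\chi_j\mid Z_j=z']$. The quenched mean of $\sum_j(\chi_j-E[\chi_j\mid\mathcal F_j])$ is

$$
\sum_j\int\big(h_j-\mathbb E[h_j\mid\mathcal G_j]\big)\,d\pi_j.
$$

The measure $\pi_j$ is $\mathcal G_j$-measurable. Given $\mathcal G_j$, the field $h_j$ has range of dependence at most $\rho$, and $|h_j|\le C\ell\|f'\|$. By Hoeffding's lemma, the $j$th term is conditionally sub-Gaussian with variance parameter $C\ell^2\|f'\|^2\sum_I\pi_j(I)^2$.

The associated exponential supermartingale and (3.6) show that the sum is $\prec t^{1/4}\|f'\|$. With Step 1, this proves (3.5). The choice $f=\mathrm{id}$ gives the last two assertions. ∎

We shall also use the following consequence for *random* functions:

$$
\partial^kf\prec\Lambda t^{(1-k)/2}\ \text{ for all }k\ge1\quad\Longrightarrow\quad\Delta f\prec\Lambda t^{1/4}. \tag{3.7}
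$$

To prove it, subtract a constant from $f$, cut off on a window of length $N^\eta\sqrt t$, and expand in a Fourier series. The $j$th coefficient is at most $N^{C\eta}\Lambda\sqrt t\,(1+|j|)^{-6}$. Apply (3.5) to the modes with $|j|\le N$, and use $\|\Delta\|\le2$ for the others.

Apart from a polynomial bound, the hypothesis of (3.7) is needed only near the point of evaluation.

### 3.5. A contraction estimate

Put $\mathcal D=P-J\bar P$. Its norm on $L^\infty$ is at most $2$. That norm need not be small, because $P$ retains the microscopic oscillations of the medium.

**Proposition 5.** *For consecutive stretches $[n,n']$ and $[n',n'']$ with lengths comparable to $t$,*

$$
\|\mathcal D_{n,n'}\mathcal D_{n',n''}\|_{L^\infty\to L^\infty}\prec t^{-1/48},\qquad\mathcal D_{n,n'}\,g_{n',n''}\prec t^{1/4-1/96}.
$$

*Proof.* *Step 1: slowly oscillating functions.* Let $\rho=t^{11/24}$. By Proposition 4, a smooth bump $\chi$ of width at least $\rho$ satisfies $\mathcal D\chi\prec t^{-5/24}$. In particular,

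$$
P(z,I)\prec|I|/\sqrt t\qquad\text{for intervals with }|I|\ge\rho. \tag{3.8}
$$

In a partition of unity at scale $\rho$, only $N^\eta t^{1/24}$ bumps contribute at a given point. So, if a possibly random function $F$ is bounded by $1$ and oscillates by at most $\vartheta$ on intervals of length $\rho$, then

$$
\mathcal DF\prec\vartheta+t^{-1/6}. \tag{3.9}
$$

*Step 2: coupling.* We claim that, for $\rho\le d\le\sqrt t$,

$$
\sup_{|z-z'|\le d}\|P(z,\cdot)-P(z',\cdot)\|_{TV}\prec(d/\sqrt t)^{1/2}. \tag{3.10}
$$

Run two independent particles from $z$ and $z'$. Call a level an *encounter* if $|Z_j-Z_j'|\le2\ell$. The particles cannot change order without an encounter.

The process

$$
\widehat D_j=P_{j,n'}\mathrm{id}(Z_j)-P_{j,n'}\mathrm{id}(Z_j')
$$

is a quenched martingale. By Proposition 4, it differs from $Z_j-Z'_j$ by $\prec t^{1/4}$. By optional stopping, particles at distance $d'$ reach distance $R$ before their next encounter with probability $\prec(d'+t^{1/4})/R$.

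Apply this at the start and after each encounter. By (3.8), the probability of never reaching distance $R\ge\rho$ is $\prec R/\sqrt t$. Consequently, for every fixed $C_1$,

$$
P^\omega(\text{at most }\ell^{C_1}\text{ encounters})\prec\frac dR+\frac R{\sqrt t}. \tag{3.11}
$$

Next suppose that $|Z_j-Z_j'|\le C\log\ell$. By Lemma 1(ii), the second particle's next step is distributed as the first particle's with weight at least $\ell^{-C}$, up to negligible truncation errors. Mark the step when this component is selected. After a marked step the particles have the same conditional law. The left side of (3.10) is therefore bounded by the probability of having no mark, plus a negligible error.

We estimate the chance of a mark under the annealed law. After an encounter, $|D_j|\le C\ell$. Use the bounds on the increments of $D_j$ from Step 2 of Proposition 4, and apply optional stopping to $D_j$ and $D_j^2$. With probability $1-O(1/\ell)$, the process $D_j$ crosses zero within $\ell^5$ steps, before reaching size $\ell^2$.

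By Lemma 1(i), with probability at least $3/4$ all those steps have size at most $C\log\ell$. Each encounter is thus followed by a mark within $\ell^5+1$ steps with conditional probability at least $\ell^{-C}$.

For large $C_1$, the probability of $\ell^{C_1}$ encounters without a mark is therefore negligible. Taking $R=(d\sqrt t)^{1/2}$ in (3.11) proves (3.10).

*Step 3: conclusion.* If $|F|\le1$, then $\mathcal D_{n',n''}F$ has oscillation $\prec t^{-1/48}$ at scale $\rho$, by (3.10). The first assertion follows from (3.9).

For the second, split $g_{n',n''}$ by (3.3) after $t_1\approx t^{23/24}$ levels. The first part is $\prec t_1^{1/4}\approx t^{1/4-1/96}$. The other part is $\prec t^{1/4}$. By (3.10) for $t_1$ levels, its oscillation at scale $\rho$ is $\prec t^{1/4-1/96}$. Apply (3.9) again. ∎

### 3.6. The intensity of the noise

The preceding estimates also hold for the frozen diffusion, with $N$ merely a large parameter.

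Let $G_t(z)$ be the quenched mean of $Z_t-z$ for the frozen diffusion started at $(0,z)$. For a stationary field $F$, use the seminorm

$$
[F]^2=\int\operatorname{Cov}(F(0),F(z))\,dz=\lim_{Y\to\infty}\frac1Y\operatorname{Var}\int_0^YF.
$$

**Lemma 6.** *The limit $q(x)=\lim_{t\to\infty}[G_t]^2/t$ exists uniformly in $x$, and is continuous.*

*Proof.* Take $N=t^2$. A local field of size $\prec\Lambda$ has seminorm $\prec\Lambda t^{1/4}$. Thus $[g_{0,t}]\prec t^{1/2}$ and, by Lemma 3(a), $[G_t-g_{0,t}]\prec t^{1/4}$.

By (3.3) and Proposition 5,

$$
g_{n,n''}=g_{n,n'}+\bar Pg_{n',n''}+\tilde g,\qquad\tilde g\prec t^{1/4-1/96}, \tag{3.12}
$$

where $\tilde g$ is centred and local. This identity also holds for $X$.

The first two terms are uncorrelated, and convolution with a probability density preserves the seminorm. Hence $c_t=[g_{0,t}]^2$, or equivalently $c_t=[G_t]^2$, satisfies

$$
c_{t+t'}=c_t+c_{t'}+O(t^{99/100})\qquad\text{for }t/2\le t'\le2t.
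$$

We use the theorem of de Bruijn and Erdős [7]. It says that a nonnegative sequence with $c_{t+t'}\le c_t+c_{t'}+\phi(t+t')$ in this range has a finite limit $c_t/t$, provided $\phi$ is increasing and $\sum\phi(t)/t^2<\infty$.

Repeated doubling then gives $c_t/t-q=O(t^{-1/100})$, uniformly in $x$. For fixed $t$, the quantity $[G_t]^2$ is continuous in $x$ by Lemma 1. ∎

## 4. Homogenization result

### 4.1. Statement

For $\phi\in\{\tau,a,m,q\}$, put $\bar\phi(h)=\int_{\{H=h\}}\phi\,d\theta$. In particular, $\bar\tau$ is the period of the mean flow. Let

$$
V(h)=\int_0^h\frac{2\bar m}{\bar a}\,dh'+\int_0^h\frac{2\sqrt{\bar q}}{\bar a}\,dB_{h'}.
$$

Given $V$, let $\mathsf h$ be the diffusion with scale function $\int_0^he^{-V}$ and speed measure $2\bar\tau\bar a^{-1}e^V\,dh$, absorbed at $0$ and $1$. Its generator is the operator in (1.2). Set

$$
\bar u^{in}(h)=\frac1{\bar\tau(h)}\int_{\{H=h\}}u^{in}\tau\,d\theta,\qquad u_0(t,h)=E_h^V\big[\bar u^{in}(\mathsf h_t)\big].
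$$

**Theorem 7.** *Suppose that Assumptions 1–3 hold, and let $\varepsilon=1/N\to0$.*

*(i) For $x\in\Omega$, consider the quenched law of $H(X)$, with $X$ started at $x$ and stopped on $\partial\Omega$. As a random probability measure on $C([0,\infty))$, it converges in law to the law of $\mathsf h$ given $V$, started at $H(x)$.*

*(ii) For every $t_*<\infty$, the function $\int_0^tu^\varepsilon(t',x)\,dt'$ converges in law in $C([0,t_*]\times\overline\Omega)$ to $\int_0^tu_0(t',H(x))\,dt'$.*

*(iii) If $u^{in}$ is a function of $H$, then $u^\varepsilon$ itself converges in law in that space to $u_0(t,H(x))$.*

**Remark.** Without microstructure, $q=0$, $a=2\tau\,\mathbf D\nabla H\cdot\nabla H$ and $m=\tau\,\nabla\cdot(\mathbf D\nabla H)$. One recovers classical averaging along closed orbits.

### 4.2. Reduction to smooth functions

Cut the annulus into $L$ sectors at the levels $n_i=\lfloor iN/L\rfloor$. We consider families $f=(f_i(z))$ indexed by $i\in\mathbb Z/L\mathbb Z$, and write

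$$(Pf)_i=P_{n_i,n_{i+1}}f_{i+1}.$$

The operators $\bar P$, $\mu\partial_z$, $\Delta$, $\mathcal R$ and $\mathcal D$ shift the index in the same way. We seek $u$ with $Pu\approx u$.

Given a smooth family $v$, put

$$
u=Jv+\sum_{k<48}\mathcal D^k\Delta v,\qquad\mathcal E=\bar P\sum_{k<48}\mathcal D^k\Delta.
$$

From (3.2) and $P=J\bar P+\mathcal D$ we obtain the exact identity

$$
Pu-u=J\big((\bar P-1)v+\mu v'+\mathcal Ev\big)+\mathcal Rv+\mathcal D^{48}\Delta v. \tag{4.1}
$$

By Proposition 5, $\|\mathcal D^{48}\|\prec T^{-1/2}$.

The operator $\mathcal E$ is local, is smoothing at scale $\sqrt T$, annihilates constants and obeys (3.7). Each of its terms ends with a factor $\Delta$, which is centred conditionally on all the preceding factors. In particular,

$$r=\mathcal E\,\mathrm{id}$$

is centred and local, and $r\prec T^{1/4}$.

We write $f=\mathcal O(N^\beta)$ if $\partial^kf\prec L^CN^\beta T^{-k/2}$ for every $k\ge0$. The exponent $C$ is independent of $k$ and $\delta$. We take $\delta$ so small that all the factors $L^C$ below are at most $N^{1/100}$.

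### 4.3. Cell problem

Let $\alpha_i$ be the variance of $\bar P$ in sector $i$. Put

$$A=\sum_i\alpha_i\asymp N,\qquad A_{ij}=\alpha_i+\dots+\alpha_{j-1}.$$

Suppose first that the $\alpha_i$ are constants. Define

$$
Uf=\frac2A\,\gamma_A*\sum_jf_j,\qquad(\Psi f)_i=\sum_{j=i}^{i+L-1}(\gamma_{A_{ij}}+\kappa_{ij})*f_j,\qquad(Q\phi)_i=Q_i*\phi.
$$

Here $\gamma_0$ is the Dirac mass, and

$$
\widehat\kappa_{ij}(\xi)=e^{-A\xi^2/2}\Big(\frac{e^{-A_{ij}\xi^2/2}}{1-e^{-A\xi^2/2}}-\frac2{A\xi^2}\Big),\qquad\widehat Q_i(\xi)=\frac{1-e^{-\alpha_i\xi^2/2}}{\xi^2}.
$$

The poles at $\xi=0$ cancel, so $\kappa_{ij}$ is an even Schwartz function at scale $\sqrt N$. The kernel $Q_i$ is nonnegative, has mass $\alpha_i/2$, and has Gaussian tails at scale $\sqrt T$.

Taking Fourier transforms gives, for $S$ independent of $i$,

$$
(\bar P-1)\Psi f=-f+QUf,\qquad(\bar P-1)S=QS''. \tag{4.2}
$$

For variable $\alpha_i$ we use the same definitions, with the coefficients taken at the point of evaluation. All the kernels have width $\prec\sqrt N$. Over such a distance, the relative variation of $\alpha_i$ is $\prec N^{-1/2}$, by Lemma 3.

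We may therefore *freeze* the coefficients at any nearby point, at a relative cost $\mathcal O(N^{-1/2})$. In particular, if $f=\mathcal O(N^\beta)$, the first identity in (4.2) holds with error $\mathcal O(N^{\beta-1/2})$. The second remains exact.

### 4.4. The potential and the singular terms

Let $W_1'=Ur$. Define two quantities that are quadratic in the disorder:

$$
c(z)=U\big[(W_1(z)-W_1)\,r\big](z),\qquad\varrho(z)=\mathcal E\Big[\Psi r-\int_z^{\,\cdot}\big(W_1-W_1(z)\big)\Big](z).
$$

Then set

$$
f=r+\mu+Qc+\varrho,\qquad W'=Uf,\qquad W(0)=0. \tag{4.3}
$$

The definitions and (3.7) give

$$
\begin{gathered}
r,\ \Psi r=\mathcal O(N^{1/4}),\qquad W_1'=\mathcal O(N^{-3/4}),\\
\mu,\ Qc,\ \varrho=\mathcal O(1),\qquad c,\ W'-W_1'=\mathcal O(N^{-1}).
\end{gathered} \tag{4.4}
$$

By size alone, both $Qc$ and $\varrho$ could change $W$ by order one across the annulus.

**Proposition 8.** *The function $V^\varepsilon(h)=W(Nh)$ converges in law to $V$ in $C([-\frac14,\frac54])$.*

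*Proof.* We treat $h\ge0$; the other side is identical. Freezing the coefficients and discarding strips of width $\prec\sqrt N$ at the endpoints gives, uniformly in $h$,

$$
W(Nh)-\int_0^{Nh}\frac2A\sum_if_i\,dz\prec L^CN^{-1/4}.
$$

The term $\mu$ contributes $\int_0^h2\bar m/\bar a+o(1)$. We consider the other three terms in (4.3).

*Step 1: the term $Qc$.* Since $\sum_i\int Q_i=A/2$, its contribution is $\int_0^{Nh}c\,dz+o(1)$.

Let $\bar r=\sum_jr_j$ and $\Gamma_A(z)=\int_0^z\gamma_A$. With frozen coefficients,

$$
c(z)=\frac4{A^2}\iint\gamma_A(z-z')\big[\Gamma_A(z-z'')-\Gamma_A(z'-z'')\big]\bar r(z')\bar r(z'')\,dz'dz''.
$$

The kernel decays rapidly, at scale $\sqrt N$, in all differences of the variables. We may thus freeze $A$ at $(z'+z'')/2$, integrate $z$ over $\mathbb R$, and restrict $z',z''$ to $[0,Nh]$. The error is $\prec L^CN^{-1/2}$.

The resulting kernel is

$$\frac4{A^2}(\Gamma_{2A}-\Gamma_A)(z'-z'').$$

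It is antisymmetric, so its integral against $\bar r(z')\bar r(z'')$ is zero.

*Step 2: the term $\varrho$.* Up to negligible errors, $\varrho$ has transverse range of dependence $N^{1/2+\eta}$. By Hoeffding's inequality, $\varrho-\mathbb E\varrho$ contributes $\prec L^CN^{-1/4}$. It remains to prove

$$
\mathbb E\varrho_i(z)\prec L^{-3/2}, \tag{4.5}
$$

for then the mean contributes $\prec L^{-1/2}$.

Freeze the coefficients of $\Psi$ and $U$ at $z$. Consider one term $\mathcal E_k=\bar P\mathcal D^k\Delta$, which at index $i$ acts on the component $i'=i+k+2$. Its contribution to $\varrho_i(z)$ is

$$
\sum_{j=i'}^{i'+L-1}\int\big(\mathcal E_k\mathsf K_j(\cdot,z')\big)_i(z)\;r_j(z')\,dz', \tag{4.6}
$$

where the deterministic kernel satisfies

$$
\partial_y\mathsf K_j(y,z')=(\gamma_{A_{i'j}}+\kappa_{i'j})'(y-z')-\frac2A\big[\Gamma_A(y-z')-\Gamma_A(z-z')\big].
$$

If $j\le i+L-100$, all the factors involve less than one turn. Each term of $r_j$ ends with a $\Delta$ that lies ahead of every other factor. Conditioning at the start of its sector shows that the mean is zero. This includes the Dirac term $j=i'$.

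A bounded number of values of $j$ remain, and for these $A_{i'j}\asymp N$. If $|z'-z|>N^\eta\sqrt T$, the two factors in (4.6) are independent up to negligible errors. The mean is then negligible because $\mathbb Er_j=0$.

Finally, let $y$ and $z'$ lie within distance $N^\eta\sqrt T$ of $z$. The function $\gamma_{A_{i'j}}+\kappa_{i'j}$ is even and smooth at scale $\sqrt N$, so its derivative vanishes at the origin. Hence

$$
|\partial_y^{\,l}\mathsf K_j|\le C_lN^\eta\,\frac{\sqrt T}{N^{3/2}}\;T^{(1-l)/2}\qquad(l\ge1).
$$

By (3.7), and since $\eta$ is arbitrary, this part of (4.6) is

$$
\prec T^{1/4}\cdot\frac{\sqrt T}{N^{3/2}}\cdot T^{1/4}\cdot\sqrt T=L^{-3/2}.
$$

This proves (4.5).

*Step 3: the term $r$.* Suppose that the annulus is cut into sectors with lengths comparable to $t\in[N^\delta,T]$, carrying centred local fields $F_i\prec\Lambda$. For deterministic weights $\varphi_i$, Hoeffding's inequality on boxes of size $t\times N^\eta\sqrt t$ gives

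$$
\varepsilon\sum_i\int\varphi_iF_i\,dz\prec\Lambda t^{-1/4}N^{-1/2}\max_i\|\varphi_i\|_{L^2}. \tag{4.7}
$$

Let $\varphi(z)=2\bar a(\varepsilon z)^{-1}1_{[0,Nh]}(z)$. We must find the limit of $\varepsilon\sum_i\int\varphi r_i$. All the estimates are uniform in $h$, by use of a net.

By Propositions 4 and 5, $r$ equals $\bar Pg$, plus a centred local field $\prec T^{1/4-1/96}$, plus an error $\prec N^{-1/2}$. The last two terms contribute $o(1)$. Moreover, $\|\bar P^*\varphi-\varphi\|_{L^2}\prec N^{1/4}$, so (4.7) allows us to remove $\bar P$.

Now halve the sectors repeatedly, using (3.12), until their lengths $t_i$ are comparable to $N^\delta$. By (4.7), each of the $O(\log N)$ halvings costs $\prec N^{-\delta/96}$.

On the final sectors, replace $g_i$ by the centred quenched mean $\widetilde G_i$ of the transverse displacement. The difference is centred, local and bounded, so it costs $\prec N^{-\delta/4}$. We are left with

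$$
\varepsilon\sum_i\int\varphi\,\widetilde G_i\,dz. \tag{4.8}
$$

Cut the $z$-axis into blocks $I$ of length $\sqrt N$, separated by gaps of length $N^{2\delta}$. By (4.7), the gaps contribute $o(1)$. The contributions of the blocks are independent and centred, and each is $\prec N^{-1/4}$.

The fields $g_i$ of distinct sectors are uncorrelated. By (4.7), the same is true of the block integrals of $\widetilde G_i$, up to a total variance error $o(\varepsilon|I|)$. Within each sector, Lemma 1(iii) compares $\widetilde G_i$ with its frozen counterpart, with error $O(\varepsilon N^{C\delta})$.

By Lemma 6, a block located at $z\approx Nh'$ therefore has variance

$$
\varepsilon^2|I|\,\varphi^2\sum_it_i\big(q(x_i)+o(1)\big)=\varepsilon|I|\Big(\frac{4\bar q(h')}{\bar a(h')^2}+o(1)\Big),
$$

where $x_i$ is a point of the block in sector $i$. The invariance principle for independent triangular arrays shows that (4.8) converges to $\int_0^h2\sqrt{\bar q}\,\bar a^{-1}\,dB$. ∎

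### 4.5. Choice of test function

By Proposition 8, the event $\sup|V^\varepsilon|\le\log\log N$ has probability tending to one. The proof of the proposition applies equally on a slightly larger interval, over which we take this supremum. We work on this event, and set

$$
p=e^{-W},\qquad S(z)=\int_0^zp,\qquad v=S+\Psi(pf).
$$

Let $u$ be associated with $v$ as in Subsection 4.2.

**Proposition 9.** *On this event, for $-N/4\le z\le5N/4$,*

$$
u-S\prec L^CN^{1/4},\qquad Pu-u\prec L^CN^{-1/12}.
$$

*Proof.* We have $p^{\pm1}\le\log N$. By (4.4),

$$v'=\mathcal O(1),\qquad v''=\mathcal O(N^{-3/4}).$$

The first assertion follows from (3.7) and Lemma 3(a). Also, (3.4) gives $\mathcal Rv\prec L^CN^{-1/12}$, and $\mathcal D^{48}\Delta v\prec L^CN^{-1/4}$. It remains to estimate the first term on the right of (4.1).

By (4.2),

$$
(\bar P-1)v=-pf+Q\big(U(pf)-p\,Uf\big)+\mathcal O(N^{-1/4}).
$$

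For $|z'-z|\prec\sqrt N$,

$$
\frac{p(z')}{p(z)}=1+W_1(z)-W_1(z')+\mathcal O(N^{-1/2}).
$$

Therefore $U(pf)-p\,Uf=pc+\mathcal O(N^{-5/4})$, and

$$
(\bar P-1)v=p(-f+Qc)+\mathcal O(N^{-1/4}).
$$

Near $z$, the same expansion gives

$$
v'=p(z)\big[1-(W_1-W_1(z))+(\Psi r)'\big]+\mathcal O(N^{-1/2}).
$$

By (3.7),

$$
\mathcal Ev+\mu v'=p(r+\varrho+\mu)+\mathcal O(N^{-1/4}).
$$

The displayed main terms cancel by (4.3). ∎

### 4.6. The limit problem

*Proof of Theorem 7.* Use Skorokhod's representation and pass to a subsequence of an arbitrary subsequence. It then suffices to consider a sequence of media for which $V^\varepsilon\to V$ uniformly and the preceding estimates hold with a small fixed $\eta$.

Let the starting points $x_\varepsilon$ converge to $x\in\overline\Omega$. The first incomplete sector changes both $H$ and the macroscopic time by $o(1)$. For the moment, stop the particle when $H$ leaves $(-\frac18,\frac98)$.

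Consider $\mathsf X_i=\varepsilon u_i(Z_{n_i})$ at the indices $i=\lfloor NL\sigma\rfloor$, so that $N\sigma$ counts turns. By Proposition 9,

$$
\mathsf X_i=\int_0^{\varepsilon Z_{n_i}}e^{-V}+o(1).
$$

Over a bounded interval of $\sigma$, its total quenched drift is $\prec L^CN^{-1/12}$. Its jumps tend to zero. Outside an event of negligible probability,

$$
u_{i+1}(Z_{n_{i+1}})-u_i(Z_{n_i})-p(Z_{n_i})(Z_{n_{i+1}}-Z_{n_i})\prec L^CN^{1/4}.
$$

Apply Proposition 4 to a quadratic function cut off at distance $N^\eta\sqrt T$. It shows that the conditional variance of $\mathsf X_{i+1}-\mathsf X_i$ is $\varepsilon^2p^2\alpha_i(1+o(1))$. During one turn, $H$ changes by $o(1)$, and these variances add up to $\varepsilon(e^{-2V}\bar a+o(1))$.

We apply the diffusion approximation theorem [10, Theorem 7.4.1]. It gives convergence when the jumps vanish and the accumulated drift and variance converge to those of a well-posed martingale problem. Here the limit is the continuous martingale with

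$$
d\langle\mathsf X\rangle=e^{-2V(h)}\bar a(h)\,d\sigma,\qquad\mathsf X=\int_0^he^{-V}.
$$

The coefficient is continuous and positive, so uniqueness follows by a time change of Brownian motion.

By Lemma 3(d) and Azuma's inequality, crossing a sector from $(n_i,z)$ takes the macroscopic time

$$
\varepsilon^2\Big(\sum_{n_i\le j<n_{i+1}}\tau(j,z)+O(\ell^C\sqrt T)\Big), \tag{4.9}
$$

outside an event of negligible probability. In the limit, therefore, $dt=\bar\tau(h)\,d\sigma$. This identifies the limit of $H(X)$ as the diffusion with the scale function and speed measure of $\mathsf h$.

That diffusion immediately crosses any level it reaches. Stopping at the exit from $(0,1)$ is thus almost surely continuous, which proves (i).

We have $u^\varepsilon(t,x)=E_x^\omega[u^{in}(X_t)]$ for the stopped process. The convergence just proved holds along every sequence $x_\varepsilon\to x$, so it gives the uniform convergence in (iii).

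Finally, (4.9) shows that the time spent during one turn is distributed along the orbit as $\tau\,d\theta/\bar\tau$, up to $o(1)$. Consequently

$$
\int_0^t\big(u^{in}(X_{t'})-\bar u^{in}(H(X_{t'}))\big)\,dt'\to0
$$

in quenched probability, uniformly for $t\le t_*$. This gives (ii). ∎

## 5. Discussion of the noise

If $\bar q\equiv0$, Theorem 7 is a deterministic homogenization theorem. We now show that the other case occurs under a simple condition.

### 5.1. A criterion for positivity

Fix $x$, and write the transverse drift as

$$\beta(y,\omega)=\nabla H(x)\cdot(\mathbf b+\nabla_y\cdot\mathbf D)(x,y,\omega).$$

**Theorem 10.** *Under Assumptions 1–3, suppose that for some $c_0>0$ and every $R$,*

$$
\mathbb P\big(\beta(y,\omega)\ge c_0\text{ for all }|y|\le R\big)>0.
$$

*Then $q(x)>0$. The same conclusion holds with $-\beta$ in place of $\beta$.*

*Proof.* We work with the frozen diffusion. Consider a box

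$$\mathcal B=(n+K,n+k+K]\times[0,Y),\qquad n+k\le t.$$

Let $\mathsf E$ be the event that $\beta\ge c_0$ at all points of $\mathcal B$ farther than $K$ from its complement. This event has positive probability and depends only on the points in $\mathcal B$.

Given $\mathcal F_n$ and $Z_n=z$, let $\iota(z)$ be the change in the mean of $Z_t-Z_n$ caused by conditioning on $\mathsf E$. By (3.1), the unconditioned mean is $O(1)$. So is the conditioned mean of $Z_t-Z_{n+k}$. We obtain three bounds, each uniform in the past.

- Always, $|\iota(z)|\le Ck$.
- If $k^2\le z\le Y-k^2$, then $\iota(z)\ge ck-C$. Indeed, crossing $k$ levels takes mean time at least $ck$. By Lemma 1(i), only $O(1)$ of that mean time is spent outside the region where $\beta\ge c_0$.
- Outside $[0,Y]$, $|\iota|$ has a deterministic majorant with integral at most $C(k)$.

For the third bound, couple the two media so that they agree outside $\mathcal B$. The paths then agree until they come within distance $K$ of $\mathcal B$. If $z$ is at distance $d$ from $[0,Y]$, this occurs during step $n+j$ with probability at most

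$$C(k)\min\big(e^{-cj},\,(j+1)e^{-cd/(j+1)}\big).$$

By the Cauchy–Schwarz inequality and (3.1), this event contributes at most $C(j+k+1)$ times the square root of its probability. Sum over $j$ and integrate in $d$.

The annealed law of $Z_n-Z_0$ does not depend on $Z_0$. Integrating over starting points therefore gives

$$
\int\big(\mathbb E[G_t(z)\mid\mathsf E]-\mathbb EG_t(z)\big)\,dz\ge(ck-C)Y-C(k).
$$

Choose first $k$ and then $Y$ so that the right side is at least $1$.

Now tile the strip with translates of $\mathcal B$. The corresponding events are independent, so their centred indicators are orthogonal. Apply Bessel's inequality to $\int_0^{Y'}G_t$ and let $Y'\to\infty$. This gives

$$[G_t]^2\ge\lfloor t/k\rfloor\,\frac{\mathbb P(\mathsf E)}{Y}.$$

Hence $q(x)\ge\mathbb P(\mathsf E)/(kY)>0$. ∎

### 5.2. Non-existence of a homogenized equation

**Corollary 11.** *Suppose that $\bar q>0$ on $(0,1)$ and $\bar u^{in}\not\equiv0$. Then $u_0$ is not deterministic. No subsequence of $u^\varepsilon$ converges in probability to a deterministic limit on $(0,\infty)\times\Omega$, even in the sense of distributions.*

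*Proof.* The function $\psi=\int_0^\infty u_0\,dt$ is $C^1$ and satisfies

$$(e^V\psi')'=-\frac{2\bar\tau}{\bar a}\,e^V\bar u^{in}.$$

Suppose that $u_0$ is deterministic. Then $\psi'$ is deterministic and is nonzero on some interval. On that interval, $V+\log|\psi'|$ is $C^1$. The difference of two independent copies of $V$ is then also $C^1$, contradicting $\bar q>0$.

The last assertion follows from Theorem 7(ii). ∎

The randomness is detected by test functions of $(t,H(x))$. These are invariant under the mean flow, so passing to moving coordinates cannot remove it.

**Counterexample.** Let $\mathbf D$ be the identity and let $\mathbf B=\nabla^\perp H$. Choose $\theta$ constant on the gradient lines of $H$, with $\nabla\theta$ a positive multiple of $\mathbf B$.

Give the Poisson points marks that are uniform on the unit circle. Let $\mathbf v_0(y,\omega)$ be the average of the marks within distance $1/2$ of $y$, and zero if there are none. Let $\mathbf v$ be its convolution with a smooth radial probability density supported in the ball of radius $1/2$. Set

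$$
\mathbf b(x,y,\omega)=\mathbf B(x)+\sigma\mathbf v(y,\omega),\qquad0<\sigma<\min_{\Omega'}|\mathbf B|.
$$

Assumption 1 is clear. Assumption 2 holds because $|\mathbf v|\le1$. The frozen model at $x$ is invariant in law under reflection in the line $\mathbb R\mathbf B(x)$. Hence $\bar{\mathbf b}$ is parallel to $\mathbf B$, which is Assumption 3.

With positive probability, the points are $1/4$-dense in any prescribed ball and all their marks make an angle of at most $\pi/3$ with $\nabla H(x)$. By Theorem 10, $q>0$ everywhere, and Corollary 11 applies.

The perturbation is smooth, centred, isotropic, of finite range and arbitrarily small. The field $\mathbf B$ may be a rigid rotation, which is one of the flows with bounded Jacobian discussed in [12].

## 6. Conclusion

Along closed planar orbits, the period, the effective diffusivity and the correction to the drift do not suffice to describe (1.1). A fourth local coefficient, $q$, gives the intensity of a Brownian potential that survives in the limit. It enters even though the medium has finite range of dependence and the frozen diffusions lose memory exponentially fast.

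Our results do not cover separatrices or stagnation points, where Assumption 2 fails. They are also confined to two dimensions. The computation in Subsection 2.2 suggests a deterministic limit for $d\ge3$, but we have not proved this.

## 7. Appendix

*Proof of Lemma 1.* Let $\Pi$ be the inverse of $(\theta,H)$. Near $x$, the point with coordinates $w$ has microscopic displacement

$$
y=\varepsilon^{-1}\big(\Pi(\Pi^{-1}x+\varepsilon w)-x\big).
$$

This is smooth in $(\varepsilon,x,w)$, including at $\varepsilon=0$. The generator in the variable $w$ is therefore uniformly elliptic, with bounded smooth coefficients. At $\varepsilon=0$ it is the frozen generator. Derivatives of the coefficients in $\varepsilon$, in $x$, or under translations of $\omega$ grow at most polynomially in $|w|$.

(i) By Assumption 2 and continuous dependence on the coefficients, the increment $\delta s$ of $s$ over time $t_0$ has mean at least $1/2$. It has uniform Gaussian tails. For small $\nu>0$, it follows that $E^\omega e^{-\nu\,\delta s}\le e^{-\nu/4}$.

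Iteration gives an exponential tail for the duration of a step. The bound on the diameter follows because the coefficients are bounded.

(ii) The lower bounds on probabilities follow from uniform ellipticity and boundedness of the coefficients. For a fixed subset of level $n+1$, its hitting probability is a nonnegative harmonic function in $\{s<n+1\}$. The interior gradient estimate gives the Lipschitz bound. A chain of Harnack inequalities along level $n$ gives the comparison.

(iii) Let $\mathcal U_j$ be the rectangle $(-3R^2,j)\times(-3R^2,3R^2)$, with its corners smoothed at unit scale. Exit from $\mathcal U_j$ coincides with the first visit to level $j$, unless some step has diameter greater than $R$. By (i), we may replace hitting times by these exit times, with the stated errors.

The expectations in question are then obtained by solving at most four successive Dirichlet problems with smooth data. For the frozen operator, the mean exit time is at most $CR$, by (i). The maximum principle and Schauder estimates [8, Chapter 6] therefore bound its Dirichlet inverse, between Hölder spaces of any fixed order, by a power of $R$.

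On $\mathcal U_j$ the generator is

$$\mathcal L^0+\varepsilon\mathcal L^1+O(\varepsilon^2R^C),$$

and the coefficients of $\mathcal L^1$ are polynomially bounded. If $R\le N^c$ with $c$ small, the resolvent identity gives the expansion of $F^\varepsilon$.

Differentiating the same Dirichlet problems gives the bounds on the derivatives of $F^0$ and $F^1$. These problems involve only the coefficients in $\mathcal U_j$, which proves locality. ∎
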